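\documentclass[11pt,letterpaper,reqno]{amsart}

\title{Nonholonomic Hamilton--Jacobi Theorem by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathbb{F}L}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Xnh}{X_{H}^{\mathrm{nh}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
  We give a short, coordinate-free proof of the nonholonomic Hamilton--Jacobi theorem of Ohsawa and Bloch.
  A one-form $\gamma$ splits the Lagrangian into a perfect square, the one-form itself, and the function $-H \circ \gamma$.
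  Along the curves generated by $\gamma$, the first two terms drop out of the Lagrange--d'Alembert principle, and both implications of the theorem are read off from the third.
  The proof needs no symplectic form, connection, or index calculation.
  It applies equally to arbitrary Lagrangians, and it also yields the constraint force.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Nonholonomic Hamilton--Jacobi Theorem}
A solution $W$ of the Hamilton--Jacobi equation $H \circ dW = E$ produces motions of a mechanical system from a first-order equation on its configuration manifold $Q$; see, e.g., \cite[Chapter~5]{AbMa1978}.
Iglesias-Ponte, de Le\'on, and Mart\'in de Diego~\cite{IgLeMa2008} found the analogue for systems whose velocities are confined to a distribution $\D \subset TQ$.
There $dW$ is replaced by a one-form $\gamma$ such that $d\gamma$ vanishes on $\D \times \D$, and $d(H \circ \gamma)$ is required to vanish on $\D$.
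Ohsawa and Bloch~\cite[Theorem~3.1]{OhBl2009} showed that, for bracket-generating $\D$, the latter requirement is the single equation $H \circ \gamma = E$, and used it to integrate several classical examples.
Our aim is to simplify the proof of their theorem.

\subsection{Earlier Proofs}
The proof in \cite{OhBl2009} compares two vector fields in $T^{*}Q$ by means of the symplectic form.
It rests on two lemmas, a nondegeneracy theorem of Bates and \'Sniatycki~\cite{BaSn1993}, and Chow's theorem.
Cari\~nena et al.~\cite{CaGrMaMaMuRo2010} give a related argument on $TQ$.
De Le\'on, Marrero, and Mart\'in de Diego~\cite{LeMaMa2010} use linear almost Poisson structures, and Barbero-Li\~n\'an et al.~\cite{BaLeMaMaMu2012} use a Levi-Civita connection on $\D$.

The most elementary proofs that we know are the calculations of \cite{IgLeMa2008} and of Leok, Ohsawa, and Sosa~\cite[Theorem~IV.1]{LeOhSo2012}.
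They expand in coordinates both the time derivative of the momentum and the differential of the energy, and match the two expansions after exchanging a pair of indices.
The relation that underlies them is a nonholonomic form of Lamb's equation; see Kozlov~\cite{Ko2012}.

Variational arguments have been regarded as unsuited to the problem \cite{IgLeMa2008, LeMaMa2010, OhBl2009}.
The reason is that minimizing the action over constrained curves, as Pavon~\cite{Pa2005} does, generally leads to equations other than the nonholonomic ones.

\subsection{Main Result}
We show that a variational argument does prove the theorem, and that it removes the calculation.
Let $L$ be kinetic minus potential energy, and let $X$ be the velocity field whose momentum is $\gamma$.
Then
\begin{equation*}
  L(v) = \tfrac{1}{2}|v - X|^{2} + \gamma(v) - H \circ \gamma .
\end{equation*}
Displace an integral curve of $X$ in directions belonging to $\D$.
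The integral of the square is stationary, because it is at its minimum.
The integral of $\gamma$ is stationary, because $d\gamma$ vanishes on $\D \times \D$.
Only $H \circ \gamma$ is left.

Two ideas here are borrowed.
For $\gamma = dW$, the splitting is Carath\'eodory's ``royal road'' in the calculus of variations~\cite{Ca1935}; the square by itself is known as Ma\~n\'e's Lagrangian, and a similar minimization over $v$ appears in \cite{Pa2005}.
The last step of our proof, which uses Lie brackets in place of Chow's theorem, is taken from \cite[Section~3]{LeMaMa2010}.
Our contribution is to apply the splitting to a one-form that is not closed, asking only for stationarity under virtual displacements instead of minimality.
We are not aware of an earlier proof of the theorem along these lines.

\subsection{Outline of the Paper}
Section~\ref{sec:setup} recalls the definition of the dynamics.
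Section~\ref{sec:theorem} states and proves the theorem, and compares the proof with the earlier ones.
Section~\ref{sec:application} obtains the constraint force and illustrates it on the knife edge.

\section{Variational Formulation of Nonholonomic Mechanics}
\label{sec:setup}
The material in this section is standard (see, e.g., \cite[Chapter~5]{Bl2003}) and serves to define the terms in the theorem.
All objects are smooth, and curves may be defined on any interval.

\subsection{The Lagrange--d'Alembert Principle}
Let $g$ be a Riemannian metric on $Q$ with norm $|\cdot|$, let $V: Q \to \R$, and set
\begin{equation}
  \label{eq:L}
  L(v) = \tfrac{1}{2}|v|^{2} - V(q), \qquad v \in T_{q}Q.
\end{equation}
The constraints form a vector subbundle $\D \subset TQ$.
Locally, its annihilator $\D^{\circ}$ has a basis of one-forms $\omega^{s} = A^{s}_{i}\,dq^{i}$.

Given a variation $c_{\eps}$ of a curve $c = c_{0}: [a,b] \to Q$ with fixed endpoints, we write $\delta$ for $\partial/\partial\eps$ at $\eps = 0$.
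The variation is {\em virtual} if $\delta c(t) \in \D$ for all $t$.
The curves $c_{\eps}$ need not obey the constraints.

\begin{definition}[Lagrange--d'Alembert principle]
  A curve $c$ is a {\em motion} if $\dot{c} \in \D$ and $\delta \int_{a}^{b} L(\dot{c}_{\eps})\,dt = 0$ for every virtual variation of every compact arc $c|_{[a,b]}$.
\end{definition}

\subsection{The Nonholonomic Vector Field}
The Legendre transform is $\FL(v) = g(v, \cdot)$, the Hamiltonian is $H(q,p) = \frac{1}{2}g^{-1}(p,p) + V(q)$, and the admissible momenta form $\M := \FL(\D)$.
Let $\pi_{Q}: T^{*}Q \to Q$ be the projection and $X_{H}$ the unconstrained Hamiltonian vector field, so that
\begin{equation}
  \label{eq:projection}
  T\pi_{Q} \cdot X_{H} = \partial H/\partial p = (\FL)^{-1}.
\end{equation}
With $p = \FL(\dot{c})$, integration by parts and the relation $\partial L/\partial q = -\partial H/\partial q$ give
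\begin{equation}
  \label{eq:first_variation}
  \delta \int_{a}^{b} L(\dot{c}_{\eps})\,dt = -\int_{a}^{b} \Bigl( \dot{p}_{i} + \frac{\partial H}{\partial q^{i}} \Bigr)\, \delta c^{i}\,dt .
\end{equation}
The motions therefore correspond to the solutions of
\begin{equation}
  \label{eq:Hamilton}
  \dot{q}^{i} = \frac{\partial H}{\partial p_{i}},
  \qquad
  \dot{p}_{i} = -\frac{\partial H}{\partial q^{i}} + \lambda_{s} A^{s}_{i},
  \qquad
  p \in \M .
\end{equation}
The multipliers $\lambda_{s}$ are determined by $(q,p)$.
Indeed, $\M$ is the zero set of the functions $\phi^{r} = g^{-1}(\omega^{r}, p)$, and the linear system $0 = \dot{\phi}^{r} = X_{H}\phi^{r} + g^{-1}(\omega^{r}, \omega^{s})\lambda_{s}$ has an invertible Gram matrix.
Thus Eq.~\eqref{eq:Hamilton} defines a vector field $\Xnh$ on $\M$, and by construction
\begin{equation}
  \label{eq:motion}
  c \text{ is a motion}
  \iff
  \FL(\dot{c}) \text{ is an integral curve of } \Xnh .
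\end{equation}

\subsection{Completely Nonholonomic Constraints}
The theorem concerns the following class of constraints.
\begin{definition}
  We call $\D$ {\em completely nonholonomic}, or {\em bracket-generating}, if each $T_{q}Q$ is spanned by the values at $q$ of local sections of $\D$ and of their iterated Lie brackets.
\end{definition}

\section{Nonholonomic Hamilton--Jacobi Theorem}
\label{sec:theorem}

\begin{theorem}[Ohsawa and Bloch~\cite{OhBl2009}]
  \label{thm:main}
  Suppose that $Q$ is connected, $L$ is given by Eq.~\eqref{eq:L}, and $\D$ is completely nonholonomic.
  For a one-form $\gamma$ on $Q$ with
  \begin{equation}
    \label{eq:hypotheses}
    \gamma(Q) \subset \M
    \qquad\text{and}\qquad
    d\gamma|_{\D \times \D} = 0,
  \end{equation}
  the following statements are equivalent:
  \begin{enumerate}
  \item[(i)] Whenever a curve $c$ in $Q$ solves
    \begin{equation}
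      \label{eq:curve}
      \dot{c}(t) = T\pi_{Q} \cdot X_{H}(\gamma \circ c(t)),
    \end{equation}
    its lift $\gamma \circ c$ is an integral curve of $\Xnh$.
  \item[(ii)] $H \circ \gamma = E$ for some constant $E$.
  \end{enumerate}
\end{theorem}

Set
\begin{equation*}
  X := (\FL)^{-1} \circ \gamma,
  \qquad
  h := H \circ \gamma = \tfrac{1}{2}|X|^{2} + V.
\end{equation*}
The condition $\gamma(Q) \subset \M$ says that the vector field $X$ takes values in $\D$.
Both implications come from one formula.

\begin{lemma}
  \label{lem:variation}
  Assume Eq.~\eqref{eq:hypotheses}.
  For every virtual variation of an integral curve $c: [a,b] \to Q$ of $X$,
  \begin{equation*}
    \delta \int_{a}^{b} L(\dot{c}_{\eps})\,dt = -\int_{a}^{b} dh(\delta c)\,dt .
  \end{equation*}
\end{lemma}

\begin{proof}
  Since $\gamma(v) = g(X, v)$, completing the square gives
  \begin{equation}
    \label{eq:square}
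    L(v) = \tfrac{1}{2}|v - X(q)|^{2} + \gamma(v) - h(q), \qquad v \in T_{q}Q.
  \end{equation}
  Integrate the three terms along $c_{\eps}$.
  The first integral is nonnegative and vanishes at $\eps = 0$, so its variation is zero.
  The second is a line integral with fixed endpoints, so
  \begin{equation}
    \label{eq:Stokes}
    \delta \int_{c_{\eps}} \gamma = \int_{a}^{b} d\gamma(\delta c, \dot{c})\,dt
  \end{equation}
  by Stokes' theorem on the parameter rectangle $[0,\eps] \times [a,b]$.
  This is zero because $\delta c$ and $\dot{c}$ lie in $\D$.
  The third integral has variation $-\int_{a}^{b} dh(\delta c)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Eq.~\eqref{eq:projection}, Eq.~\eqref{eq:curve} reads $\dot{c} = X(c)$, and then $\gamma \circ c = \FL(\dot{c})$.
  So, by Eq.~\eqref{eq:motion}, statement (i) says that every integral curve of $X$ is a motion.
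  If $h$ is constant, this holds by Lemma~\ref{lem:variation}.

  Conversely, assume (i).
  Let $Y$ be a section of $\D$ near a point $q$, and let $c: [-\tau, \tau] \to Q$ be a short integral curve of $X$ with $c(0) = q$.
  For any function $f(t)$ with $f(\pm\tau) = 0$, moving $c(t)$ along the flow of $Y$ for time $\eps f(t)$ is a virtual variation with $\delta c = fY$.
  The lemma gives $\int_{-\tau}^{\tau} f(t)\,(Yh)(c(t))\,dt = 0$, and so $(Yh)(q) = 0$ because $f$ is arbitrary.
  Thus all local sections of $\D$ annihilate $h$.
  So do their iterated brackets, since $[Y,Z]h = Y(Zh) - Z(Yh)$.
  These vector fields span $TQ$, so $dh = 0$, and $h$ is constant because $Q$ is connected.
\end{proof}

\begin{remark}
  Table~\ref{tab:comparison} lists what each proof uses, once the dynamics is defined, to link (i) with $d(H \circ \gamma)$.
  The coordinate proofs are already short, and what we save over them is their central calculation.
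  They differentiate $\gamma \circ c$ and the energy separately, and then show that terms containing $\partial\gamma_{i}/\partial q^{j}$ and the $q$-derivatives of $H$ or $L$ cancel.
  In Lemma~\ref{lem:variation} no derivative of $g$, $V$, $H$, or $X$ is computed, and there is nothing to cancel.
  Each term of Eq.~\eqref{eq:square} answers to one part of the statement: the square to Eq.~\eqref{eq:curve}, the linear term to Eq.~\eqref{eq:hypotheses}, and the last term to (ii).
\end{remark}

\begin{table}[htbp]
  \centering
  \caption{Main tools in proofs of the nonholonomic Hamilton--Jacobi theorem.}
  \label{tab:comparison}
  \small
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|c||p{0.72\linewidth}|}
    \hline
    {\bfseries Proof} & {\bfseries Tools}
    \\\hline\hline
    \cite{OhBl2009} & Symplectic form, two auxiliary distributions, Bates--\'Sniatycki theorem
    \\\hline
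    \cite{CaGrMaMaMuRo2010} & Lagrange two-form, vertical lifts, fiber Hessian
    \\\hline
    \cite{LeMaMa2010} & Skew-symmetric algebroid and its linear almost Poisson structure
    \\\hline
    \cite{BaLeMaMaMu2012} & Projected bracket on $\D$ and its Levi-Civita connection
    \\\hline
    \cite{IgLeMa2008, LeOhSo2012} & Two coordinate expansions, matched by an exchange of indices
    \\\hline
    Present paper & Completing a square, Stokes' theorem on a rectangle
    \\\hline
  \end{tabular}
\end{table}

\begin{remark}
  \label{rem:general}
  The same argument gives the known extensions of the theorem.
  If $\D$ is not completely nonholonomic, stopping before the brackets shows that (i) is equivalent to $dh \in \D^{\circ}$, as in \cite{IgLeMa2008}.
  If $L$ is arbitrary, possibly degenerate, start from a section $X$ of $\D$ and put $\gamma := \FL \circ X$ and $h := \gamma(X) - L(X)$, where $\FL$ is the fiber derivative.
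  Then Eq.~\eqref{eq:square} holds with the square replaced by the Weierstrass excess function
  \begin{equation*}
    K(v) := L(v) - L(X) - \gamma(v - X).
  \end{equation*}
  Both $K$ and its fiber derivative vanish on the graph of $X$.
  This graph is transverse to the fibers, so $dK = 0$ at its points, and the integral of $K$ again has zero variation.
  Hence, when $d\gamma|_{\D \times \D} = 0$, all integral curves of $X$ are motions if and only if $dh \in \D^{\circ}$.
  This recovers \cite[Theorem~IV.1]{LeOhSo2012}.
\end{remark}

\section{Application to Finding the Constraint Force}
\label{sec:application}
Let $\gamma$ satisfy Eq.~\eqref{eq:hypotheses} and $H \circ \gamma = E$, and consider any variation with fixed endpoints, virtual or not, of an integral curve of $X$.
The first and third terms of Eq.~\eqref{eq:square} contribute nothing, so the variation of the action is given by Eq.~\eqref{eq:Stokes}.
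Comparison with Eqs.~\eqref{eq:first_variation} and \eqref{eq:Hamilton} shows that the constraint force is
\begin{equation}
  \label{eq:force}
  \lambda_{s}\,\omega^{s} = i_{X} d\gamma .
\end{equation}
This is an intrinsic form of the expression for the multipliers in \cite{IgLeMa2008}; see also \cite{Ko2012}.

\begin{example}[The knife edge; see {\cite[Example~4.2]{OhBl2009}}]
  On $SE(2) = \{(x, y, \varphi)\}$, take
  \begin{equation*}
    L = \frac{m}{2}(\dot{x}^{2} + \dot{y}^{2}) + \frac{J}{2}\dot{\varphi}^{2} + m k x,
    \qquad
    \omega = \sin\varphi\,dx - \cos\varphi\,dy,
  \end{equation*}
  where $k$ is the acceleration of gravity along the slope and $\D = \ker\omega$.
  For a function $u(x)$ and a constant $\nu$, let
  \begin{equation*}
    X = u\,(\cos\varphi\,\partial_{x} + \sin\varphi\,\partial_{y}) + \nu\,\partial_{\varphi},
    \qquad
    \gamma = m u\,(\cos\varphi\,dx + \sin\varphi\,dy) + J\nu\,d\varphi .
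  \end{equation*}
  Then $\omega(X) = 0$ and $d\gamma = m\,\omega \wedge (u'\,dy + u\,d\varphi)$, so Eq.~\eqref{eq:hypotheses} holds.
  The function $h = \frac{1}{2}m u^{2} + \frac{1}{2}J\nu^{2} - m k x$ is constant if we take $u = (u_{0}^{2} + 2kx)^{1/2}$ on the region $u_{0}^{2} + 2kx > 0$.
  The integral curves of $X$ in this region are therefore motions, and Eq.~\eqref{eq:force} gives the lateral force on the edge:
  \begin{equation*}
    i_{X} d\gamma = -m\,(k \sin\varphi + u\nu)\,\omega .
  \end{equation*}
\end{example}

\section{Conclusion and Future Work}
Once the square is completed, the nonholonomic Hamilton--Jacobi theorem follows directly from the Lagrange--d'Alembert principle.
The role of the condition $d\gamma|_{\D \times \D} = 0$ is that subtracting $\gamma$ from the Lagrangian does not change the motions, just as subtracting $dW$ does not change them in the absence of constraints.

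The argument suggests two questions:
\begin{itemize}
\item {\em Solutions of low regularity.}
  The square is handled by its sign alone.
  Does the theorem persist for a continuous $\gamma$ that satisfies the condition on $d\gamma$ in a weak sense?
\item {\em Discrete mechanics.}
  Is there a splitting like Eq.~\eqref{eq:square} adapted to the discrete Lagrange--d'Alembert principle?
\end{itemize}

\end{document}
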